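# A Chain-Rule Proof for the Degrees of Freedom Region of the MIMO Broadcast Channel with No CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Vaze and Varanasi that time division attains the degrees of freedom (DoF) region of the $K$-user multiple-input multiple-output (MIMO) broadcast channel (BC) with no channel state information at the transmitter (CSIT). Earlier proofs establish an inequality between the per-antenna entropies of two receivers and then chain it across the users. Here, neither step is needed. The information at a single virtual antenna is expanded by the chain rule in a random order, and the weights of the DoF region appear as probabilities. Unequal channel gains and surplus receive antennas are handled together by one maximum-entropy estimate. The same proof covers dependent and isotropic fading, as well as colored and non-Gaussian noise.

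## I. Introduction

The benefit of multiple antennas at high signal-to-noise ratio (SNR) is measured by the DoF, the slope of the rate against the logarithm of the SNR. A link with $M$ transmit and $N$ receive antennas has $\min(M,N)$ DoF whether or not its transmitter knows the channel [2]. In a BC, by contrast, CSIT is what allows the transmitter to separate its users in space.

The loss caused by its absence was shown for single-antenna receivers in [3], [4], and the region of the two-user MIMO BC with Rayleigh fading was found in [5]. Vaze and Varanasi [1] settled the $K$-user problem for a broad class of fading distributions. If user $i$ has $N_i$ antennas, the region is described by $\sum_i d_i/\min(M,N_i)\le 1$.

Their converse has four parts. The channel is enhanced until all its rows have the same norm. Surplus receive antennas are discarded. A receiver with more antennas is shown to have no more conditional entropy per antenna than one with fewer. Finally, this comparison is applied recursively over the users. Rassouli, Hao and Clerckx [6] later gave another proof, for channel matrices with independent and identically distributed (i.i.d.) entries. They derive the comparison from a sliding-window entropy inequality, proved by induction, and insert it into a telescoping sum. In both papers the comparison is a form of Han's inequality [7]. The same pattern proves the analogous sum-rate bound in multilevel diversity coding [8], [9].

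In this paper, we prove the theorem without comparing any two receivers. The rate of user $i$ is bounded by a sum of $\min(M,N_i)$ terms, one for each virtual antenna. By symmetry, every term can be moved to the same antenna. We then select one term per user at random, in such a way that all the selected terms occur in a single chain-rule expansion. Their sum is therefore at most the capacity of one antenna, and taking the expectation gives the theorem.

Several ingredients are borrowed. Fano's inequality with nested side information, the symmetry among antennas, and the reconstruction of surplus outputs up to noise are all used in [1]. Zhu and Guo [10, Sec. IV] removed the fading amplitudes at a bounded cost and nested the receivers' subspaces under isotropic fading; our Step I is a variant of these ideas. Dividing one entropy among the users by the chain rule also occurs in a converse for erasure channels [11, Sec. VII], and our random selection is the standard quantile coupling. What we have not found in earlier work is the averaging over chain-rule orders in the proof of Lemma 1.

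## II. The $K$-User MIMO BC

### A. Channel Model

The transmitter has $M$ antennas and user $i$ has $N_i$ antennas. At time $t$, user $i$ observes

$$Y^i(t)=H^i(t)X(t)+W^i(t),$$

where $H^i(t)\in\mathbb C^{N_i\times M}$ and $W^i(t)\sim\mathcal{CN}(0,I)$. The fading and the noise are independent of each other and i.i.d. across time. The receivers know all the channel matrices.

The messages $M_1,\dots,M_K$ are independent, and $M_i$ is uniform on $2^{nR_i}$ values, where $n$ is the blocklength. There is no CSIT, so the messages and the transmit signal are jointly independent of the fading and the noise. With $P_t=\mathbb E\|X(t)\|^2$, the power constraint is $\frac1n\sum_tP_t\le P$. (In [1] it is imposed only as $n\to\infty$. That version is covered by replacing $P$ with $2P$, which does not affect the DoF.) Logarithms are to base 2, and the matrix norm is the spectral norm.

**Definition 1** (Class $\mathcal D_0$ of [1]). The fading is of type $\mathcal D_0$ if $H^i=\Lambda^iF^i$, where

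- the rows of all the $F^i$ are i.i.d. copies of a unit-norm random vector $f$;
- the $\Lambda^i$ are diagonal, with independent non-negative entries that are independent of the $F^i$;
- each $H^i$ has full rank almost surely, and each of its rows has differential entropy greater than $-\infty$.

**Definition 2.** A rate tuple is achievable if the error probability of every user can be made to vanish as $n\to\infty$. The DoF region $\mathbf D$ consists of the limits $\lim_{P\to\infty}(R_1(P),\dots,R_K(P))/\log P$ of achievable tuples.

Throughout, the single-user capacities are taken to be finite, that is,

$$\mathbb E\log(1+\|H^i\|^2)<\infty\quad\text{for all } i. \tag{1}$$

This is implicit in [1]. If (1) fails, user $i$ can achieve every rate at every $P>0$, and the theorem cannot hold. For $P\ge2$ we have

$$\frac{\log(1+P\|H^i\|^2)}{\log P}\le 1+\log(1+\|H^i\|^2), \tag{2}$$

and (1) makes the right side integrable.

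### B. The DoF Region

Let $x_i=\min(M,N_i)$.

**Theorem 1** (Vaze and Varanasi [1, Theorem 1]). *With no CSIT and fading of type $\mathcal D_0$,*

$$\mathbf D=\Big\{(d_1,\dots,d_K)\ \Big|\ d_i\ge0\ \ \forall i,\quad \sum_{i=1}^K\frac{d_i}{x_i}\le1\Big\}. \tag{3}$$

*Proof:* When served alone, user $i$ can achieve every rate below $\mathbb E\log\det\big(I+\frac PM H^i(H^i)^*\big)$ [2]. The ratio of this quantity to $\log P$ tends to the rank $x_i$, by (2) and dominated convergence. Serving user $i$ for a fraction $d_i/x_i$ of the time therefore achieves (3). The converse is proved in Section II-C. ∎

**Remark 1** (Other networks). In [1], the converses for $K$-user interference, cognitive, X and multi-hop networks let the transmitters or relays cooperate and then invoke Theorem 1. They therefore inherit the proof below. The bounds of [1] for the two-user interference and cognitive radio channels are separate statements and are not treated here.

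### C. Proof of Theorem 1

We use only Fano's inequality, the chain rule, the non-negativity of mutual information, and the bound $h(U)\le\log(\pi e\,\mathbb E|U|^2)$ for a complex scalar $U$ [12].

*Notation:* Boldface denotes a sequence over $t=1,\dots,n$. The subscript $1{:}j$ selects the first $j$ messages, rows or entries, and $1{:}0$ selects none. Number the users so that $x_1\le\dots\le x_K$, and put $L=x_K$.

Let $G$ be an $L\times M$ matrix whose rows are i.i.d. copies of $f$. It has two properties.

**(a)** The rows of $G$ have unit norm and are exchangeable, that is, permuting them does not change the law of $G$.

**(b)** For each $i$, one can define $G$ and $H^i$ jointly so that $H^i=A^iG_{1:x_i}$ for some random matrix $A^i$.

For (b), let the first $x_i$ rows of $G$ be those of $F^i$. If $N_i\le M$, take $A^i=\Lambda^i$. If $N_i>M$, then $f$ lies in any given proper subspace with probability zero, since otherwise all rows of $H^i$ would lie there with positive probability. Each row of $G$ thus avoids the span of the preceding rows almost surely, and we take $A^i=H^iG^{-1}$.

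Fix a sequence of codes achieving $(R_1,\dots,R_K)$. Introduce $L$ virtual antennas with outputs

$$Z(t)=G(t)X(t)+W'(t),$$

where the $G(t)$ are i.i.d. copies of $G$, independent of the messages, the input and the noises, and $W'(t)\sim\mathcal{CN}(0,I_L)$ is fresh i.i.d. noise.

*Step I:* We replace receiver $i$ by the first $x_i$ virtual antennas. Couple $G(t)$ with $H^i(t)$ as in (b), and let $\mathbf S=(\mathbf H^i,\mathbf G,\mathbf A^i)$. Given the fading, the joint law of the messages and an output depends only on that output's own channel matrices. Other fading variables may therefore be added to or removed from the conditioning. Fano's inequality gives, with $\epsilon_n\to0$,

$$
\begin{aligned}
n(R_i-\epsilon_n)&\le I(M_i;\mathbf Z_{1:x_i},\mathbf Y^i\mid M_{1:i-1},\mathbf S)\\
&\le I(M_i;\mathbf Z_{1:x_i}\mid M_{1:i-1},\mathbf G)+h(\mathbf Y^i\mid \mathbf Z_{1:x_i},\mathbf S)-h(\mathbf W^i).
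\end{aligned}\tag{4}
$$

Given $\mathbf S$, each entry of $Y^i(t)$ has power at most $1+P_t\|H^i(t)\|^2$, and each entry of

$$Y^i(t)-A^i(t)Z_{1:x_i}(t)=W^i(t)-A^i(t)W'_{1:x_i}(t)$$

has power at most $1+\|A^i(t)\|^2$. Define

$$\delta_i(P)=N_i\,\mathbb E\log\big(1+\min\{\|A^i\|^2,\ P\|H^i\|^2\}\big),$$

which is concave and non-decreasing in $P$. For each realization of $\mathbf S$, bound the conditional entropy of each entry using the smaller of the two powers. This gives

$$h(\mathbf Y^i\mid \mathbf Z_{1:x_i},\mathbf S)-h(\mathbf W^i)\le\sum_{t=1}^n\delta_i(P_t)\le n\,\delta_i(P). \tag{5}$$

Since $\|A^i\|$ is almost surely finite, (2) and dominated convergence show that $\delta_i(P)=o(\log P)$.

*Step II:* The remaining terms of (4), suitably weighted, add up to at most the capacity of one antenna.

**Lemma 1.** *If $G$ satisfies (a), then*

$$\sum_{i=1}^K\frac1{x_i}\,I(M_i;\mathbf Z_{1:x_i}\mid M_{1:i-1},\mathbf G)\le n\log(1+P). \tag{6}$$

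*Step III:* The coupling in Step I depends on $i$, but the joint law of $(M_{1:K},\mathbf G,\mathbf Z)$ does not. We may therefore combine (4)–(6) and let $n\to\infty$ to obtain

$$\sum_{i=1}^K\frac{R_i}{x_i}\le\log(1+P)+\sum_{i=1}^K\frac{\delta_i(P)}{x_i}.$$

Dividing by $\log P$ and letting $P\to\infty$ yields $\sum_i d_i/x_i\le1$.

*Proof of Lemma 1:* For $1\le j\le L$, let

$$
\begin{aligned}
c(i,j)&=I(M_i;\mathbf Z_j\mid M_{1:i-1},\mathbf Z_{1:j-1},\mathbf G)\\
&=I(M_i;\mathbf Z_L\mid M_{1:i-1},\mathbf Z_{1:j-1},\mathbf G).
\end{aligned}\tag{7}
$$

The two forms agree because, by (a) and the absence of CSIT, swapping antennas $j$ and $L$ preserves the joint law. The swap fixes $\mathbf Z_{1:j-1}$ and merely relabels $\mathbf G$.

Draw one number $u$ uniformly from $(0,1]$ and put $j_i=\lceil ux_i\rceil$ for every $i$. Then $j_i$ is uniform on $\{1,\dots,x_i\}$. By the first form in (7) and the chain rule, the left side of (6) equals $\mathbb E_u\sum_i c(i,j_i)$.

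Now fix $u$. Since $j_1\le\dots\le j_K$, we can merge the lists $M_1,\dots,M_K$ and $\mathbf Z_1,\dots,\mathbf Z_{L-1}$ so that the variables preceding $M_i$ are exactly $M_{1:i-1}$ and $\mathbf Z_{1:j_i-1}$. Expand $I(M_{1:K},\mathbf Z_{1:L-1};\mathbf Z_L\mid\mathbf G)$ by the chain rule in this order. By the second form in (7), the term belonging to $M_i$ is $c(i,j_i)$. The other terms are non-negative, so

$$\sum_{i=1}^K c(i,j_i)\le I(M_{1:K},\mathbf Z_{1:L-1};\mathbf Z_L\mid\mathbf G)\le h(\mathbf Z_L)-h(\mathbf W'_L)\le n\log(1+P).$$

The last step uses $\mathbb E|Z_L(t)|^2\le1+P_t$ and the concavity of the logarithm. Averaging over $u$ proves the lemma, and with it Theorem 1. ∎

**Remark 2** (Comparison with earlier proofs). Estimate (5) does the work of both the channel enhancement and the removal of surplus antennas (Steps I and II.a of [1]). It needs no moment condition on the inverse of a channel submatrix. The proof of Lemma 1 takes the place of both the entropy comparison and the recursion (Steps II.b and III of [1], or the sliding-window lemma and telescoping sum of [6]). The ordering of the users enters only through the fact that $\lceil ux\rceil$ is non-decreasing in $x$.

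### D. Generalizations of Theorem 1

Apart from (1), the converse used the fading distribution only through (a) and (b). These conditions concern only the row spaces of the channel matrices.

**Definition 3.** The fading is of type $\mathcal E$ if each $H^i$ has full rank almost surely and there is a random $L\times M$ matrix $G$ satisfying (a) such that, for each $i$, the row spaces of $H^i$ and $G_{1:x_i}$ have the same law.

**Theorem 2.** *Let the fading be of type $\mathcal E$ and satisfy (1). Let each noise vector $W^i$ have any zero-mean law with finite power and $h(W^i)>-\infty$. Then the DoF region with no CSIT is (3).*

*Proof:* Let $\sigma^2=\max\{1,\max_i\mathbb E\|W^i\|^2\}$. For a Gaussian input, Gaussian noise minimizes the mutual information among noises of a given covariance, as one sees by bounding the entropy of the linear estimation error. Hence user $i$ alone can achieve every rate below $\mathbb E\log\det\big(I+\frac{P}{M\sigma^2}H^i(H^i)^*\big)$, and time division achieves (3).

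For the converse, draw the common row space first, and then draw $H^i$ and $G$ from their conditional laws given that space. Property (b) holds with $A^i=H^i(G_{1:x_i})^+$, where $^+$ denotes the pseudo-inverse. Keep the virtual noise $W'$ Gaussian. The only change in Section II-C is that the constant $N_i\log(\pi e\sigma^2)-h(W^i)$ is added to $\delta_i(P)$. ∎

Theorem 2 contains the two generalizations given in [1], as the next remarks show.

**Remark 3** (Class $\mathcal D_1$). In [1, Theorem 2], the noise is colored Gaussian and $H^i=\Lambda^iF^i$ with possibly dependent norms and directions. The joint law of any $m$ rows of the $F^i$ does not depend on which rows are chosen. As in Step II.a of [1], full rank is taken to mean that the first $x_i$ rows of $H^i$ are linearly independent. (The Appendix shows that the statement fails if only the rank of $H^i$ is prescribed.) Let $G$ consist of the first $L$ rows of $F^K$ in a uniformly random order. Any $x_i$ of these rows span a space distributed as the row space of $H^i$, so the fading is of type $\mathcal E$.

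**Remark 4** (Class $\mathcal D_2$ and isotropic fading). In [1, Theorem 3], the full-rank matrices have singular-value decompositions $H^i=U^i\Lambda^i(V^i)^*$, where $V^i$ is $M\times x_i$. For $i\ne j$, equally large sets of columns of $V^i$ and $V^j$ have the same law. Taking $G$ to be $(V^K)^*$ with its rows in a uniformly random order shows that the fading is of type $\mathcal E$. For isotropic fading, one may simply take $L$ rows of a uniformly distributed unitary matrix.

## III. Conclusion

The DoF region of the $K$-user MIMO BC with no CSIT follows from two estimates. The first replaces receiver $i$ by $x_i$ unit-gain antennas at a cost of $o(\log P)$. The second fits one randomly selected term per user into a chain-rule expansion at a single antenna. The weight $1/x_i$ in the region is the probability with which each term of user $i$ is selected. The proof needs no channel enhancement, subset entropy inequality or induction over the users, and it treats the three fading classes of [1] together.

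## Appendix: The Rank Condition in Class $\mathcal D_1$

This example is not used in the proofs. It explains the reading of full rank in Remark 3.

Let $M=3$ and $(N_1,N_2)=(2,18)$. Draw a uniformly distributed unit vector $v\in\mathbb C^{1\times2}$. Form 17 rows $(\alpha_k,\beta_kv)$, where $\alpha_k\sim\mathcal{CN}(0,1)$ and $\beta_k$ is distributed as the norm of a $\mathcal{CN}(0,I_2)$ vector. Add three $\mathcal{CN}(0,I_3)$ rows. All these draws are independent. Assign the 20 rows to the receive antennas in a uniformly random order.

Every row is then $\mathcal{CN}(0,I_3)$, the directions are exchangeable, and the norms are i.i.d. and independent of the directions. The matrices $H^1$ and $H^2$ have ranks 2 and 3 almost surely. Thus all the conditions of $\mathcal D_1$ hold if full rank refers only to the whole matrices.

Send one Gaussian stream to user 1 from the first transmit antenna, and two to user 2 from the others. User 2 obtains 2 DoF by zero-forcing. With probability $\binom{17}2/\binom{20}2=68/95$, both rows of $H^1$ are of the first kind. Their span then contains $(1,0,0)$, so user 1 can also zero-force. Hence $(d_1,d_2)=(68/95,\,2)$ is achievable, although $d_1/2+d_2/3=292/285>1$.
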